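\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Div}{\mathrm{Div}\,}
\newcommand{\hp}{\hat\varphi}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Constraint counting and logarithmic relaxation in colloidal gels and glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Without using a mode coupling closure, we determine how a short-ranged
attraction arrests a colloidal fluid. In any dimension $d$, including $d=3$,
we prove that Brownian particles with fewer than $2d$ close neighbors on
average cannot be localized on the scale of the bond width. In infinite
dimensions we obtain the asymptotic laws of the gel transition for narrow
wells of general shape. For a range $\sigma$, and up to logarithms that we
determine, the bond number at gelation exceeds $2d$ by a fraction
$\sigma^{2/3}$, and the localization length is $\sigma^{2/3}$ rather than
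$\sigma$. The exponent parameter obeys $1-\lambda\simeq 9/(8|\ln\sigma|)$.
Relaxation therefore becomes logarithmic along the entire gel line, however far
from the glass line. These laws differ from those of mode coupling theory.
\end{abstract}

\maketitle

Dense colloids with a short-ranged attraction solidify either by caging or by
bonding. Mode coupling theory (MCT) predicted both transitions, and a
logarithmic decay caused by an endpoint singularity near their crossing
\cite{Fabbian,Bergenholtz,Dawson,Sperl}. The simulations of Puertas, Fuchs and
Cates \cite{Puertas} displayed this scenario, with tighter localization and a
smaller von Schweidler exponent in the gel than in the glass. Further support
followed \cite{Sciortino,Luo}, but so did difficulties. For narrow wells, MCT
reduces to an asymptotic model in which the localization length is proportional
to the range and the exponents do not depend on it \cite{Bergenholtz}. Its
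coupling constant is quadratic in the attraction strength, whereas the
simulated dynamics follows the second virial coefficient \cite{Noro,Foffi}. The
role of the endpoint has been disputed \cite{Fullerton}, and experiments and
simulations have linked gelation to rigidity \cite{Valadez,Zhang,Tsurusawa}. The
closest exact work is that of Sellitto and Zamponi \cite{Sellitto}, who computed
the phase diagram of the square well in infinite dimensions numerically. At
zero range they also located the gel line analytically. There the cage size
vanishes and the endpoint recedes to infinite density. That limit leaves open
how the cage depends on the range, and how the system relaxes.

We present three results. $(i)$ An inequality for the many-body Brownian
dynamics shows that tight localization requires Maxwell's number $2d$ of
neighbors, in every dimension. $(ii)$ For $d\to\infty$ this number is
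asymptotically sufficient. We find the shift of the transition, the cage size
and the dynamical exponents at small range, including their prefactors.
$(iii)$ We show that this transition bounds the stable fluid over a finite
interval of densities, before it crosses the glass line. Result $(i)$ is proved
from the microscopic equations of motion. Results $(ii)$ and $(iii)$ are proved
from the published equations of the infinite-dimensional theory, stated below,
whose derivation is exact by the standards of theoretical physics.

The system consists of $N$ particles in a large periodic box, in equilibrium,
and without hydrodynamic interactions. We set $k_BT$ and the free diffusion
coefficient to unity, so that the configuration obeys
$d{\bf x}=-\nabla V\,dt+\sqrt2\,d{\bf W}$. The energy $V$ is a sum of pair
potentials $v(r)$. For result $(i)$ we take $v$ smooth for $r>r_0$ and infinite
for $r\le r_0$, with $e^{-v/2}$ continuously differentiable. The radius $r_0$
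may lie deep inside a soft core. Pairs closer than a length $\ell$, the outer
edge of the well, are called bonds. The mean of $v'^2$ per bond is written
$\xi^{-2}$; for an isolated harmonic bond, $\xi$ is the standard deviation of
its length. All other pairs produce a force vector ${\bf F}$, due for instance
to a long-ranged barrier, with $\langle|{\bf F}|^2\rangle=dNF^2$. Choose any
shell width $\delta>0$, with $\ell+\delta$ less than half the box. Let $z$ be
the mean number of neighbors within $\ell+\delta$, and $z_m$ the largest number
that the core allows.

If $\alpha=z/2d\le1$, the mean squared displacement satisfies, for all $N$ and
$t$,
\begin{equation}
\frac{1}{2d}\,\frac{d\,\delta r^2}{dt}\;\ge\;
1-\Big(\sqrt\alpha+\frac{\sqrt t}{\Lambda}\Big)^2 ,
\label{bound}
\end{equation}
where, with $c=d-1+\sqrt{z_m}$,
\begin{equation}
\frac1\Lambda=\sqrt{\frac{2c}{r_0\xi}}+\frac{\pi}{\sqrt2\,\delta}+F .
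\label{Lambda}
\end{equation}
Moreover, for all $t\ge\Lambda^2(1-\sqrt\alpha)^2$,
\begin{equation}
\delta r^2(t)\;\ge\;\frac{2d}{3}\,\Lambda^2\,(1-\sqrt\alpha)^3 .
\label{plateau}
\end{equation}
The bond forces are of order $1/\xi$, but they enter $1/\Lambda$ only through
their square root. Let the well become narrow, so that $\xi/r_0$, $\xi/\delta$
and $\xi F$ tend to zero with $z_m$ bounded. Then $\Lambda/\xi\to\infty$. If
$\alpha$ stays below a constant less than one, $\delta r^2$ passes every fixed
multiple of $\xi^2$ with a diffusion coefficient of at least $1-\alpha-o(1)$.
Not even a transient plateau can form on the scale of the bond width.

The proof starts from two standard properties of reversible diffusions
\cite{Kipnis}. For a vector field ${\bf A}$, define
\[
Q[{\bf A}]=\int_0^t\!\langle{\bf A}(0)\cdot{\bf A}(t')\rangle\,dt'
=\int\frac{1-e^{-\nu t}}{\nu}\,\mu_{\bf A}(d\nu),
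\]
where $\mu_{\bf A}\ge0$ is its spectrum of relaxation rates. Thus $\sqrt Q$
obeys the triangle inequality, and $Q[{\bf A}]\le t\langle|{\bf A}|^2\rangle$.
The displacement is odd under time reversal and $\int_0^t\nabla V\,dt'$ is even,
so they are uncorrelated. Their sum is $\sqrt2\,{\bf W}$, which gives the first
property,
\begin{equation}
\frac N2\,\frac{d\,\delta r^2}{dt}=dN-Q[\nabla V].
\label{GK}
\end{equation}
For a matrix field $Y$, let $\Div Y=e^V{\rm div}(e^{-V}Y)$ and
$|Y|^2={\rm tr}\,Y^TY$. The second property is
\begin{equation}
Q[\Div Y]\le\langle|Y|^2\rangle .
\label{dual}
\end{equation}
To see this, let $\boldsymbol\chi({\bf x})$ be the expectation of
$\int_0^t\Div Y\,dt'$ for paths starting at ${\bf x}$. Partial integration gives
$Q=\langle\boldsymbol\chi\cdot\Div Y\rangle\le
\langle|Y|^2\rangle^{1/2}\langle|\nabla\boldsymbol\chi|^2\rangle^{1/2}$, and
$\langle|\nabla\boldsymbol\chi|^2\rangle=\int\nu^{-1}(1-e^{-\nu t})^2d\mu\le Q$.

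We apply these properties to a smoothed projector onto the floppy modes. The
sharp projector describes sticky clusters \cite{Holmes}, but it is singular
wherever constraints become dependent. For a pair $e$ at distance $r_e$, let
${\bf u}_e=\nabla r_e$ and let $C_e$ be the Hessian of $r_e$. Then
$|{\bf u}_e|^2=2$, and $C_e$ has $d-1$ non-zero eigenvalues, all equal to
$2/r_e$. Take a weight $\omega(r)$ that equals a constant $\omega_0$ for
$r\le\ell$ and vanishes for $r\ge\ell+\delta$, with $\arctan(\sqrt2\,\omega)$
linear in between. Let $E$ be the matrix with rows $\omega_e{\bf u}_e^T$, and put
\[
P=(1+E^TE)^{-1}.
\]
In operator norm, $\|P\|\le1$ and $\|PE^T\|\le\frac12$. The eigenvalues of $1-P$
lie in $[0,1]$, and its rank is at most the number of pairs within
$\ell+\delta$. Hence $\langle|1-P|^2\rangle\le\alpha dN$, which is Maxwell's
count. Since $-\nabla V=\Div(1-P)+\Div P$,
\begin{equation}
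\sqrt{Q[\nabla V]}\le\sqrt{\alpha dN}+\sqrt{t\,\langle|\Div P|^2\rangle}.
\label{split}
\end{equation}
From $\partial_kP=-P\,\partial_k(E^TE)\,P$ we obtain
\begin{align*}
\Div P&=-PE^T{\bf y}-P\sum_e\omega_e^2C_eP{\bf u}_e+P{\bf F},\\
y_e&=\frac{v_e'}{\omega_0}1_{r_e\le\ell}+2\omega_e'\,{\bf u}_e^TP{\bf u}_e
+\omega_e\,{\rm tr}\,C_eP .
\end{align*}
Dropping all other pairs from $E^TE$ shows that
${\bf u}_e^TP{\bf u}_e\le2/(1+2\omega_e^2)$. The second term of $y_e$ is
therefore at most $\sqrt2\pi/\delta$ in modulus. The third is at most
$2(d-1)\omega_0/r_0$. Because $|\omega_eP{\bf u}_e|\le\frac12$, each vector in the
sum over $e$ has length at most $\omega_0/r_0$. Each involves only the two
particles of $e$, so the square of the sum is at most $z_m$ times the sum of the
squares. On average no more than $dN$ pairs contribute, and so
\[
\sqrt{\frac{\langle|\Div P|^2\rangle}{dN}}\le
\frac1{2\xi\omega_0}+\frac{c\,\omega_0}{r_0}+\frac\pi{\sqrt2\,\delta}+F .
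\]
The minimum over $\omega_0$ is $1/\Lambda$, and Eqs.~(\ref{GK}) and
(\ref{split}) give (\ref{bound}). Taking $Y=1$ in (\ref{dual}) shows that
$\delta r^2$ never decreases. Integrating (\ref{bound}) up to
$\sqrt t=\Lambda(1-\sqrt\alpha)$, with $1-x^2\ge1-x$ on $[0,1]$, then gives
(\ref{plateau}).

To find out what happens once $z$ reaches $2d$, we turn to $d\to\infty$, where
arrest is a sharp transition \cite{Maimbourg,Book}. The variables are the gap
$h=d(r/\ell-1)$, the scaled packing fraction $\hp=2^d\varphi/d$, and the plateau
$\Delta$ of $d\,\delta r^2/\ell^2$. We take $v(h)$ infinite for $h<-\sigma$, zero
for $h>0$, and of any shape in between. Hard walls and steps are now allowed.
The weight of the well is
\[
w=\int_{-\sigma}^0e^{h-v(h)}dh .
\]
Let $U$ be the gap of a bond, with density $e^{h-v}/w$ on $[-\sigma,0]$, and let
$s^2$ be its variance. The pair distribution equals $e^{-v}$ in this limit, so
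the bond number is given by $z/2d=\hp w/2$. The reduced second virial
coefficient is $1-w$. We take $w_0\le w\le1$, where the fluid is stable against
liquid-gas separation; $w_0<1/4$ is any positive constant. As $\sigma\to0$, the
depth of the well is at least $|\ln\sigma|+\ln w$. Our only further assumption
is that it equals $|\ln\sigma|[1+o(1)]$, which excludes deep spikes much narrower
than $\sigma$. This admits the square well, with $s\simeq\sigma/\sqrt{12}$, and
the parabolic depletion well, with $s\simeq\sigma/(2|\ln\sigma|)$. Throughout,
$\simeq$ means that the ratio of the two sides tends to one.

Our analysis rests on the following results of that theory. With $Z$ a standard
Gaussian variable, put
\[
q(h)={\mathbb E}\,e^{-v(h+\Delta/2+\sqrt\Delta Z)},\qquad f=\ln q,
\]
and write $\{Y\}=\int e^hq\,Y\,dh$. The plateau of an arrested state solves
\cite{Sellitto,Maimbourg,Book}
\begin{equation}
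\frac2\hp=G(\Delta)\equiv\Delta\{f'^2\}.
\label{G}
\end{equation}
Such states appear at the local maxima of $G$, and the fluid ends at the highest
one. Near a transition, correlators approach their plateau as $t^{-a}$ and leave
it as $-t^b$, and the relaxation time diverges with exponent
$\gamma=1/2a+1/2b$. Here
$\Gamma(1-a)^2/\Gamma(1-2a)=\Gamma(1+b)^2/\Gamma(1+2b)=\lambda$, and $\lambda$ is
the ratio of the cubic couplings of the replicated free energy at the transition
\cite{Caltagirone,Kurchan,Book},
\begin{equation}
\lambda=\frac{\Delta\{f'''^2\}}{2\{f''^2\}+2\Delta\{f''^3\}} .
\label{lam}
\end{equation}
Hard spheres arrest at $\hp_{\rm HS}\approx4.81$, with $\lambda\approx0.707$.

Result $(ii)$ reads as follows. There is an $\ep_0>0$ such that, for small
$\sigma$, the largest value of $G$ on $\Delta\le\ep_0^2$ is taken at a single,
non-degenerate maximum $\Delta_c$. This is the gel transition. Uniformly in $w$,
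\begin{align}
\frac{z_c}{2d}-1&\simeq4\Big(\frac{s}{6w}\Big)^{2/3}|\ln\sigma|,\label{zc}\\
\Delta_c&\simeq\frac{3\,(6ws^2)^{2/3}}{4|\ln\sigma|},\label{Dc}\\
1-\lambda&\simeq\frac9{8|\ln\sigma|},\label{lc}\\
a\simeq b\simeq\frac1\gamma&\simeq\frac{3\sqrt3}{2\pi\sqrt{|\ln\sigma|}} .
\label{ab}
\end{align}
The limiting value $\hp=2/w$ is the zero-range line of Ref.~\cite{Sellitto},
which is thus the line $z=2d$. The shape of the well enters (\ref{zc}) and
(\ref{Dc}) only through $s$. Neither the shape nor the density enters (\ref{lc}).

To derive these laws we separate bonded from unbonded neighbors. Put
$\ep=\sqrt\Delta$ and $x=(h-\Delta/2)/\ep$. Let $g$ be the standard Gaussian
density, $\Theta$ its distribution function, and
\begin{align*}
M(x)&=e^{m(x)}={\mathbb E}\,e^{xU/\ep-U^2/2\ep^2},\\
R(x)&=e^{L(x)}=\Theta(x)/g(x)=\int_0^\infty e^{xu-u^2/2}du .
\end{align*}
From here on, $R$ and $L$ are evaluated at $x+\ep$ unless an argument is shown.
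Completing the square gives $e^hq\,dh=g\,(wM+\ep R)\,dx$. Since
$R'=1+(x+\ep)R$,
\begin{equation}
G=\int g\,\frac{[\ep+wM\,(m'-x-\ep)]^2}{wM+\ep R}\,dx .
\label{Gx}
\end{equation}
Define $\psi=\ln(\ep R/wM)$, the bonding probability $p=1/(1+e^\psi)$, and
$B=gR=e^{\ep x+\ep^2/2}\,\Theta(x+\ep)$. The derivative $\partial_xf$ is the mean
of $m'-x-\ep$ and $1/R$ with weights $p$ and $1-p$, and these two values differ
by $\psi'$. Writing the squared mean as the mean square minus the variance, and
integrating by parts in the bonded term, we find the exact relation
\begin{gather}
w-G=wS+\ep T-w\ep^2-G_{\rm HS},\label{dec}\\
S=\int gMm''\,dx,\qquad T=\int Bp\,\psi'^2\,dx,\nonumber
\end{gather}
where $G_{\rm HS}=\ep\int(g/R)\,dx$ is the hard-sphere function. The term $S$
measures the loss of rigidity due to the finite width of the bonds. The term $T$
measures the loss due to bonds that open and close within the cage.

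Consider first $\sigma^{3/4}\le\ep\ll1$. Let $\D=\ep\,\partial_\ep$ at fixed $x$,
and define $X>0$ by $w\,g(X)=\ep$, so that $X^2\simeq2|\ln\ep|$. We claim that,
for $k=0,1,2$,
\begin{equation}
\D^kS\simeq(-2)^k\frac{s^2}{\ep^2},\qquad \D^k(\ep T)\simeq\frac{\ep X^3}3 .
\label{lemma}
\end{equation}
The last two terms of (\ref{dec}) and their $\D$-derivatives are $O(\ep)$, and
hence negligible.

For $S$, put $\kappa=\sigma/\ep$. The function $m''$ is $\kappa^2$ times the
variance of $U/\sigma$ under the tilted law that defines $M$. As
$|U/\sigma|\le1$, differentiation under the integral shows that $S/\kappa^2$ is
smooth in $\kappa\in[0,1]$, with derivatives bounded independently of the shape.
Its value at $\kappa=0$ is $s^2/\sigma^2$. Therefore
$\D^kS=(-2)^ks^2/\ep^2+O(\kappa^3)$. By assumption the density of $U$ is at most
$\rho=\sigma^{-1+o(1)}$, which implies $s=\sigma^{1+o(1)}$. The relative error is
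thus $O(\kappa\sigma^2/s^2)$, at most $\sigma^{1/4+o(1)}$.

For $T$, note that $\kappa\le\ep^{1/3}$, so that $\kappa$ and $\ep$ vanish faster
than any power of $1/X$. The derivatives of $L$ are the cumulants of a truncated
Gaussian. They obey $L'=O(1+|x|)$ and $0<L''<1$, while $L'''$ is bounded and has a
Gaussian tail as $x\to+\infty$. Also $\D^km$ and $\D^km'$ are
$O(\kappa(1+x^2))$ for $k\le2$. It follows that
\begin{equation}
\D\psi-1,\ \ \D^2\psi,\ \ \D^k\psi',\ \ \D^k\ln B\qquad(k=1,2)
\label{small}
\end{equation}
are all $O(\ep^{1/3}(1+x^2))$. For $x<0$ we have $B\le R(1)g(x)$. For $x>2X$ we
have $Bp\le wgM/\ep\le e^{(X^2-x^2)/2}$. These two regions contribute $O(1)$ to
the integral of $Bp$ times any fixed polynomial. On $0\le x\le2X$, uniformly,
\begin{equation}
\begin{gathered}
\psi=\tfrac12(x^2-X^2)+\ln\Theta(x)+o(1),\\
\psi'=x+O(1),\qquad B=\Theta(x)+o(1).
\end{gathered}
\label{mid}
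\end{equation}
With $x=Xu$, the function $Bp\,\psi'^2/X^2$ is bounded. It tends to $u^2$ for
$0<u<1$ and to zero for $1<u<2$. Hence $T\simeq X^3/3$. Since
$\D p=-p(1-p)\D\psi$, every term of $\D T$ and $\D^2T$ contains either one of
the small factors (\ref{small}) or the product $p(1-p)$, which tends to zero for
$u\ne1$. By dominated convergence both are $o(X^3)$. This proves (\ref{lemma}).

Now fix $\ep_0$ small. By the case $k=2$, the function $w-G$ is strictly convex
in $\ln\ep$ on $[\sigma^{3/4},\ep_0]$. By the case $k=1$, its slope is negative
at the left end and positive at the right end, once $\sigma$ is small. It
therefore has a single minimum $\ep_c$. This tends to zero with $\sigma$, and
there
\begin{equation}
\ep_c^3X^3\simeq6ws^2,\quad
w-G\simeq\frac{3ws^2}{\ep_c^2},\quad
\D^2G\simeq-\ep_cX^3 .
\label{crit}
\end{equation}
In particular $\ep_c=\sigma^{2/3+o(1)}$, so that $X^2\simeq\frac43|\ln\sigma|$.

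We must still exclude a higher maximum at $\ep<\sigma^{3/4}$. The quantity
$\ep^2S$ is the mean variance of $U$ conditioned on $U+\ep Z$. In terms of the
differential entropy $H$, the conditional entropy of $U$ is
$H(U)+H(\ep Z)-H(U+\ep Z)$, and $H(U)\ge-\ln\rho$. A Gaussian maximizes the
entropy at given variance. Applying this to the conditional law and to
$U+\ep Z$ gives
\[
S\ge\frac1{2\pi e\,\rho^2(s^2+\ep^2)}\ge\sigma^{1/2+o(1)} .
\]
Since $T\ge0$, Eq.~(\ref{dec}) gives $w-G\ge\sigma^{1/2+o(1)}-O(\sigma^{3/4})$ in
this range. That exceeds the value $\sigma^{2/3+o(1)}$ at $\ep_c$. With
$z_c/2d=w/G(\Delta_c)$, Eq.~(\ref{crit}) now yields (\ref{zc}) and (\ref{Dc}).

For the exponents we first relate $\lambda$ to the curvature of $G$, using
identities familiar from the entropy of heat flow \cite{McKean}. In this
paragraph primes on $q$, $f$ and $Y$ denote $\partial_h$. From
$\partial_\Delta q=\frac12(q''+q')$ we have
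$\partial_\Delta f=\frac12(f''+f'^2+f')$. For $Y$ decaying rapidly at large $h$,
partial integration gives $\{Y'+(1+f')Y\}=0$ and
$\partial_\Delta\{Y\}=\{\partial_\Delta Y-\frac12f'Y'\}$. Hence
\begin{align*}
\partial_\Delta\{f'^2\}&=\{f'[f'''+(1+f')f'']\}=-\{f''^2\},\\
\partial_\Delta\{f''^2\}&=\{f''[f''''+(1+f')f''']+2f''^3\}\\
&=2\{f''^3\}-\{f'''^2\}.
\end{align*}
Thus $\partial_\Delta^2G$ is the numerator of (\ref{lam}) minus its denominator.
At a stationary point, $\Delta^2\partial_\Delta^2G=\D^2G/4$, and so
\begin{equation}
\frac1\lambda-1=-\frac{\D^2G}{4K},\qquad K=\Delta^3\{f'''^2\}.
\label{curv}
\end{equation}
At an endpoint singularity, $\lambda$ reaches one because $\D^2G$ vanishes. On
the gel line $\D^2G$ does not vanish, but $K$ is much larger, as we now show.

In the variable $x$, $K$ is the squared norm of $\partial_x^3f$ with respect to
the weight $\ep B/(1-p)=wgM/p$. Up to a quadratic polynomial, $f$ equals
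$m+\ln(1+e^\psi)$. Therefore
\begin{align*}
\partial_x^3f={}&p\,m'''+(1-p)L'''+3p(1-p)\psi'\psi''\\
&+p(1-p)(2p-1)\psi'^3 .
\end{align*}
Because $|m'''|\le\kappa^3$ and $|\psi''|\le1$, the first three terms have
squared norms $O(\kappa^6)=O(\ep^2)$, $O(\ep)$, and at most $9\ep T=O(\ep X^3)$.
The squared norm of the last is $\ep\int Bp^2(1-p)(2p-1)^2\psi'^6dx$. Outside
$[0,2X]$ this integral is $O(1)$. Inside, put $x=X+u/X$. By (\ref{mid}),
$\psi\to u$, $\psi'/X\to1$ and $B\to1$, while $p(1-p)=O(e^{-|u|/2})$ provides an
integrable bound. In the limit $dp=-p(1-p)\,du$, so
\[
K\simeq\ep X^5\int_0^1p\,(2p-1)^2dp=\frac{\ep X^5}6 .
\]
Equations (\ref{crit}) and (\ref{curv}) give $1/\lambda-1\simeq3/(2X^2)$, which
is (\ref{lc}). Expanding the gamma functions gives
$1-\lambda\simeq\pi^2a^2/6\simeq\pi^2b^2/6$, which is (\ref{ab}).

Next we compare gelation with the glass transition. Result $(iii)$ states that
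there is a number $w_*$, independent of the shape of the well, with
\begin{equation}
\frac2{2+\hp_{\rm HS}}\le w_*<1,
\label{wstar}
\end{equation}
that separates two regimes as $\sigma\to0$ at fixed $w$. For $w_*<w\le1$ the
fluid ends at the gel transition (\ref{zc}). For $w<w_*$ it ends in a glass whose
cage remains of order one and whose bond number remains below $2d$. The gel line
then continues inside this glass.

To prove this we need $G$ for $\ep\ge\ep_0$. On bounded intervals of $\ep$,
Eq.~(\ref{Gx}) converges uniformly to
\[
G_0=\int g\,\frac{[\ep-w(x+\ep)]^2}{w+\ep R}\,dx .
\]
For $\ep\ge1$, the numerator in (\ref{Gx}) is $O(\ep^2(1+x^2)e^{2|x|})$. The
denominator exceeds $\ep e^{\ep^2/8}$ for $x\ge-\ep/2$, and exceeds
$w_0e^{-|x|-1/2}$ everywhere. So $G$ and $G_0$ tend to zero as $\ep\to\infty$,
uniformly in $\sigma$ and $w$, and the convergence is uniform on all of
$\ep\ge\ep_0$. The gel maximum tends to $w$. The competition is therefore decided
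by the sign of
\[
\Omega(w)=\max_{\ep\ge\ep_0}G_0-w .
\]
This function is convex, because the integrand of $G_0$ is convex in $w$. At
$w=1$ we have $G_0=\int g\,x^2(1+\ep R)^{-1}dx<1$, so $\Omega(1)<0$. On the other
hand, $G_0$ lies above its tangent at $w=0$:
\[
G_0\ge G_{\rm HS}-w\!\int\! g\Big[\frac{2(x+\ep)}R+\frac1{R^2}\Big]dx
=(1-w)G_{\rm HS}.
\]
The last step uses $\int(g/R)'\,dx=0$. We may take $\ep_0$ below the position of
the maximum of $G_{\rm HS}$, whose height is $2/\hp_{\rm HS}$. Then $\Omega>0$ for
$w<2/(2+\hp_{\rm HS})\approx0.29$. By convexity $\Omega$ has exactly one zero
$w_*$, where it changes sign, and $w_*$ obeys (\ref{wstar}). Below $w_*$ the bond
number at arrest tends to $2dw/(w+\Omega)<2d$. This completes the proof. The two
lines cross at $\hp=2/w_*\le\hp_{\rm HS}+2\approx6.8$, to be compared with the
largest fluid density, $6.5$, found numerically in Ref.~\cite{Sellitto}.

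These results keep the two mechanisms seen in Ref.~\cite{Puertas}, but they
change the picture of the gel in two ways. First, its cage is not set by the
range alone. Equation (\ref{dec}) balances the width of the bonds against their
breaking, and at the transition $\sqrt{\Delta_c}/\sigma$ diverges as
$\sigma^{-1/3}$, up to logarithms. Second, logarithmic decay does not need a
nearby endpoint. Around any time $t_1$ in the von Schweidler regime,
\[
t^b=t_1^b\,\big[1+b\ln(t/t_1)+O(b^2\ln^2(t/t_1))\big],
\]
and the same holds for $t^{-a}$. By (\ref{ab}), both power laws become linear in
$\ln t$ over windows $|\ln(t/t_1)|\ll\sqrt{|\ln\sigma|}$. This holds on the fluid
boundary for all $w_*<w\le1$, that is, down to $\hp=2$, less than half the
density of the hard-sphere glass. The drop of $b$ from $0.53$ in the glass to
$0.38$ in the gel reported in Ref.~\cite{Puertas} goes in the same direction. We
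do not claim a quantitative comparison, because the small parameter is only
$1/|\ln\sigma|$ and the limit $d\to\infty$ is taken first. In three dimensions we
have proved the necessary condition (\ref{bound}), not the existence of a sharp
transition. That condition concerns the average over all particles, and it
allows a rigid backbone surrounded by mobile ones.

In summary, localization on the scale of the bond width requires Maxwell's number
of neighbors in any dimension. In infinite dimensions gelation sets in just above
that number, whereas the caged glass forms below it. For narrow wells the gel
transition obeys Eqs.~(\ref{zc})--(\ref{ab}). Its cage is much larger than the
range, and its exponent parameter approaches one at every point of the line.

\begin{thebibliography}{99}
\bibitem{Fabbian} L. Fabbian, W. G\"otze, F. Sciortino, P. Tartaglia, and
F. Thiery, Phys. Rev. E {\bf 59}, R1347 (1999).
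\bibitem{Bergenholtz} J. Bergenholtz and M. Fuchs, Phys. Rev. E {\bf 59}, 5706
(1999).
\bibitem{Dawson} K. Dawson {\it et al.}, Phys. Rev. E {\bf 63}, 011401 (2001).
\bibitem{Sperl} W. G\"otze and M. Sperl, Phys. Rev. E {\bf 66}, 011405 (2002);
J. Phys.: Condens. Matter {\bf 16}, S4807 (2004).
\bibitem{Puertas} A. M. Puertas, M. Fuchs, and M. E. Cates, Phys. Rev. Lett.
{\bf 88}, 098301 (2002).
\bibitem{Sciortino} F. Sciortino, P. Tartaglia, and E. Zaccarelli, Phys. Rev.
Lett. {\bf 91}, 268301 (2003).
\bibitem{Luo} C. Luo and L. M. C. Janssen, arXiv:2105.06417.
\bibitem{Noro} M. G. Noro and D. Frenkel, J. Chem. Phys. {\bf 113}, 2941 (2000).
\bibitem{Foffi} G. Foffi, C. De Michele, F. Sciortino, and P. Tartaglia, Phys.
Rev. Lett. {\bf 94}, 078301 (2005).
\bibitem{Fullerton} C. J. Fullerton and L. Berthier, Phys. Rev. Lett. {\bf 125},
258004 (2020).
\bibitem{Valadez} N. E. Valadez-P\'erez {\it et al.}, arXiv:1306.5831.
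\bibitem{Zhang} S. Zhang {\it et al.}, Phys. Rev. Lett. {\bf 123}, 058001 (2019).
\bibitem{Tsurusawa} H. Tsurusawa, M. Leocmach, J. Russo, and H. Tanaka, Sci. Adv.
{\bf 5}, eaav6090 (2019).
\bibitem{Sellitto} M. Sellitto and F. Zamponi, Europhys. Lett. {\bf 103}, 46005
(2013); arXiv:1309.3218. Their stickiness parameter is $\mu=-\ln w$, and their
function ${\cal F}_1$ is $G/2$.
\bibitem{Kipnis} C. Kipnis and S. R. S. Varadhan, Commun. Math. Phys. {\bf 104},
1 (1986); A. De Masi, P. A. Ferrari, S. Goldstein, and W. D. Wick, J. Stat. Phys.
{\bf 55}, 787 (1989).
\bibitem{Holmes} M. Holmes-Cerfon, S. J. Gortler, and M. P. Brenner, Proc. Natl.
Acad. Sci. USA {\bf 110}, E5 (2013); S. Marbach, A. Carter, and M. Holmes-Cerfon,
arXiv:2601.09584.
\bibitem{Maimbourg} T. Maimbourg, J. Kurchan, and F. Zamponi, Phys. Rev. Lett.
{\bf 116}, 015902 (2016); A. Manacorda, G. Schehr, and F. Zamponi,
arXiv:2002.09216.
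\bibitem{Book} G. Parisi, P. Urbani, and F. Zamponi, {\it Theory of Simple
Glasses} (Cambridge University Press, Cambridge, 2020).
\bibitem{Caltagirone} F. Caltagirone {\it et al.}, Phys. Rev. Lett. {\bf 108},
085702 (2012); G. Parisi and T. Rizzo, Phys. Rev. E {\bf 87}, 012101 (2013).
\bibitem{Kurchan} J. Kurchan, G. Parisi, P. Urbani, and F. Zamponi, J. Phys.
Chem. B {\bf 117}, 12979 (2013).
\bibitem{McKean} H. P. McKean, Arch. Ration. Mech. Anal. {\bf 21}, 343 (1966).
\end{thebibliography}
\end{document}
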